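\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
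\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Symmetrized Determinants and Square Root Domains]
{Symmetrized Perturbation Determinants, Boundary Data Maps, and Kato's
Square Root Problem for Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the trace formula of Gesztesy and Zinchenko for the symmetrized
perturbation determinant of a pair $(A,A_0)$ holds as soon as the determinant
exists and is nonzero at one point. The operator $A_0$ need only be closed, no
inclusion of square root domains is required, and the exponent $1/2$ may be
replaced by any $\alpha\in[0,1]$.

We then extend their reduction of this determinant to that of a boundary data
map to non-self-adjoint problems, and find necessary and sufficient conditions
on the boundary conditions for it to apply. This is done for systems of
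arbitrary order, and for Sturm--Liouville operators $r^{-1}[-(pu')'+qu]$ with
$p^{-1},q,r$ integrable and $p,r$ sectorial. For the latter we solve Kato's
square root problem without any Muckenhoupt or doubling condition on the weights.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In \cite{GZ12}, Gesztesy and Zinchenko introduced a symmetrized version of the
classical perturbation determinant $\det((A-z)(A_0-z)^{-1})$ which remains
meaningful when $A$ and $A_0$ differ by a boundary condition. It is the case
$\alpha=1/2$ of
\begin{equation}\label{1.1}
\Delta_\alpha(z)={\det}_{\cH}\Big(\ol{(A-z)^{\alpha}(A_0-z)^{-1}(A-z)^{1-\alpha}}\Big),
\quad \alpha\in[0,1].
\end{equation}
Their abstract result \cite[Theorem 2.8]{GZ12} is the trace formula
\begin{equation}\label{1.2}
-\frac{d}{dz}\ln(\Delta_\alpha(z))={\tr}_{\cH}\big((A-z)^{-1}-(A_0-z)^{-1}\big)
\end{equation}
for $\alpha=1/2$ and $z$ outside a sector. Besides the trace class condition
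which defines the determinant, they assume that, after a shift, both operators
are of positive-type and
\begin{equation}\label{1.3}
\dom\big(A_0^{1/2}\big)\subseteq\dom\big(A^{1/2}\big),\quad
\dom\big((A_0^*)^{1/2}\big)\subseteq\dom\big((A^*)^{1/2}\big).
\end{equation}
Their concrete result \cite[Theorem 4.1]{GZ12} is the reduction
\begin{equation}\label{1.4}
\Delta_{1/2}(z)=\frac{\sin(\theta_0)\sin(\theta_R)}{\sin(\theta_0')\sin(\theta_R')}\,
{\det}_{\bbC^2}(\Lambda(z))
\end{equation}
for self-adjoint Schr\"odinger operators on $[0,R]$ with separated boundary
conditions. Here the primed angles describe the boundary conditions of $A$, the
unprimed ones those of $A_0$, and $\Lambda(z)$ is the boundary data map of
\cite{CGM10}. The restriction to self-adjoint operators was made because the
square root domains were not known otherwise. Clark, Gesztesy, Nichols, and
Zinchenko \cite[Theorem 5.1]{CGNZ14} later extended \eqref{1.4} to
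three-coefficient Sturm--Liouville operators and coupled boundary conditions,
again in the self-adjoint case.

In Section \ref{s2} we remove \eqref{1.3} and the sectoriality of $A_0$. Let $A$
be of positive-type, let $A_0$ be closed, and suppose that \eqref{1.1} exists for
one $z$ and one $\alpha\in[0,1]$. Theorem \ref{t2.4} shows that $\Delta_\alpha$
extends to all of $\rho(A_0)$, and that on $\rho(A)\cap\rho(A_0)$ it either
vanishes identically or has no zeros and satisfies \eqref{1.2}. The second case
occurs precisely when $\dom(A_0)$ is a core for $A^\alpha$. Moreover, all
exponents for which the determinant exists give the same function. In
Section \ref{s3} we derive a general criterion for a reduction of the type
\eqref{1.4}.

Section \ref{s4} contains the principal analytic result of this paper. We consider
\begin{equation}\label{1.5}
\tau u=r^{-1}[-(pu')'+qu],\quad p^{-1},q,r\in L^1((a,b);dx),
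\end{equation}
where $q$ is complex-valued and $p,r$ take values in a sector
$|\arg(\zeta)|\le\theta<\pi/2$. (Matrix coefficients are also permitted.) For
every realization $A$ of $\tau$ in $L^2((a,b);|r|dx)$ defined by a sesquilinear
form, Theorem \ref{t4.5} identifies $\dom((A+t_0)^{1/2})$ with the form domain.
Thus Kato's square root problem has an affirmative answer under the standard
integrability conditions of regular Sturm--Liouville theory.

In Section \ref{s5} we combine these results. For such an $A$, Theorem \ref{t5.1}
determines all realizations $A_0$ for which $\Delta_{1/2}$ exists, and shows that
for each of them
\begin{equation}\label{1.6}
\Delta_{1/2}(z)=\frac{\det(N)}{\det(N')}\det(\Lambda(z)),\quad z\in\rho(A_0),
\end{equation}
where $N'$ and $N$ are the coefficients of the Neumann data in the boundary
conditions of $A$ and $A_0$. Theorem \ref{t5.2} treats systems of order $n$ with
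bounded and boundedly invertible leading coefficient, every realization $A$ of
positive-type, and every $\alpha\in[0,1]$. If $\cL'$ and $\cL$ are the spaces of
boundary forms defining $A$ and $A_0$, then $\Delta_\alpha$ exists if and only if
\begin{equation}\label{1.7}
\cL'\cap\cF_{\le s}\subseteq\cL\subseteq\cL'+\cF_{<s},\quad s=n\alpha-1/2,
\end{equation}
where $\cF_{\le s}$ and $\cF_{<s}$ consist of the forms of order $\le s$ and
$<s$. The determinant is then again an explicit multiple of $\det(\Lambda(z))$.
One might hope that \eqref{1.7} also governs every positive-type realization of
\eqref{1.5}. Example \ref{e5.4} shows that this is false.

Kato's problem in one dimension was solved for uniformly elliptic coefficients by
Coifman, McIntosh, and Meyer \cite{CMM82}; see \cite{KM85} and \cite{AMN97} for
two accretive coefficients and for boundary conditions. Gesztesy, Hofmann, and
Nichols \cite{GHN13} admitted integrable potentials, with $r=1$ and $p$ uniformly
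elliptic, and so settled the question for the operators of \cite{GZ12}.
Degenerate coefficients governed by an $A_2$ weight were treated in \cite{CR15}
and \cite{ARR15}. The closest result known to us is the two-weight theorem of
Brocchi and Ros\'en \cite[Sect.\ 1]{BR24}, which requires
\begin{equation}\label{1.8}
\Big(\int_J|r|\,dx\Big)\Big(\int_J|p|^{-1}dx\Big)
\lesssim\Big(\int_J|r/p|^{1/2}dx\Big)^2\ \text{ for all intervals }J.
\end{equation}
It is set on noncompact intervals and covers more general first-order systems,
neither of which we consider. No condition such as \eqref{1.8} is needed below.
For determinants of pairs of extensions defined directly through boundary
triples, we refer to Malamud and Neidhardt \cite{MN14}.

We close with some notation. Hilbert spaces are complex and separable, and scalar
products are linear in the second entry. The scalar product and norm in $\cH$ are
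$(\cdot,\cdot)$ and $\|\cdot\|$, those in $\bbC^m$ are $\la\cdot,\cdot\ra$ and
$|\cdot|$. We write $\rho(\cdot)$ for the resolvent set, $\cB$ and $\cB_k$ for the
bounded operators and the trace ideals, and $\det_k$ for the modified Fredholm
determinants, with $\det_1=\det$. Throughout,
$R(z)=(A-z)^{-1}$ and $R_0(z)=(A_0-z)^{-1}$. The symbol $\lesssim$ denotes an
inequality up to a constant factor.

\section{Symmetrized Perturbation Determinants and Trace Formulas: \\
Removing the Domain Hypotheses}\label{s2}

We shall use the following classical fact (cf.\ \cite[Ch.\ IV]{GK69},
\cite[Sect.\ 1.7]{Ya92}). If $W(\cdot)-I$ is analytic in the $\cB_k$-norm,
$k\in\bbN$, then $\det_k(W(\cdot))$ is analytic, it is nonzero exactly where $W$
is invertible, and there
\begin{equation}\label{2.1}
\frac{d}{dz}\ln({\det}_k(W(z)))=\tr\big((I-W(z))^{k-1}W(z)^{-1}W'(z)\big).
\end{equation}
The idea of this section is to replace the $z$-dependent fractional powers in
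\eqref{1.1} by a fixed space between $\dom(A)$ and $\cH$.

\begin{hypothesis}\label{h2.1}
$A$ and $A_0$ are closed operators in $\cH$ with
$\Omega=\rho(A)\cap\rho(A_0)\neq\emptyset$, and $\cX$ is a Hilbert space,
continuously embedded in $\cH$, which contains $\dom(A)$ as a dense subspace.
\end{hypothesis}

For $z\in\rho(A_0)$ we say that $W(z)$ \emph{exists} if $R_0(z)(A-z)$ maps
$\dom(A)$ into $\cX$ and extends to an operator $W(z)\in\cB(\cX)$. Suppose this is
so for some $z_0\in\Omega$. Then $\dom(A_0)\subseteq\cX$. By the closed graph
theorem and the resolvent identity, $R(\cdot)$ and $R_0(\cdot)$ are analytic with
values in $\cB(\cH,\cX)$. Since $[I+(z-z_0)R_0(z)]R_0(z_0)=R_0(z)$, one has
\begin{equation}\label{2.2}
W(z)-I=[I+(z-z_0)R_0(z)]\,[W(z_0)-I]
\end{equation}
on $\dom(A)$. Hence $W(z)$ exists for all $z\in\rho(A_0)$, and \eqref{2.2} holds
on $\cX$ for all $z,z_0\in\rho(A_0)$. In addition,
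\begin{equation}\label{2.3}
R_0(z)=W(z)R(z),\quad z\in\Omega.
\end{equation}

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1} and let $W(z_0)-I\in\cB_k(\cX)$ for some
$z_0\in\Omega$, $k\in\bbN$. Then $W(\cdot)-I$ is analytic on $\rho(A_0)$ in the
$\cB_k(\cX)$-norm. If $\dom(A_0)$ is not dense in $\cX$, then $\det_k(W(\cdot))$
vanishes on $\Omega$. Otherwise it has no zeros in $\Omega$, and
\begin{equation}\label{2.4}
-\frac{d}{dz}\ln({\det}_k(W(z)))={\tr}_{\cX}\big((I-W(z))^kR(z)\big),\quad z\in\Omega.
\end{equation}
For $k=1$, one has $R(z)-R_0(z)\in\cB_1(\cH)$, and the right-hand side of
\eqref{2.4} equals ${\tr}_{\cH}(R(z)-R_0(z))$.
\end{theorem}

\begin{proof}
Analyticity follows from \eqref{2.2}. Differentiating \eqref{2.2} at $z=z_0$,
with $z_0$ arbitrary, gives $W'=R_0(W-I)$. For $z\in\Omega$ the operator $W(z)$
is Fredholm of index zero and maps the dense subspace $\dom(A)$ onto $\dom(A_0)$.
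Its range is therefore the closure of $\dom(A_0)$ in $\cX$, which proves the
alternative. If $W(z)$ is invertible, then $W^{-1}W'=-R(I-W)$ by \eqref{2.3}, and
\eqref{2.4} follows from \eqref{2.1} and cyclicity of the trace. Finally, for
$k=1$, $R-R_0=(I-W)R\in\cB_1(\cH,\cX)$. The two products of this operator with
the embedding $\cX\to\cH$ have the same trace.
\end{proof}

Next we turn to fractional powers. A densely defined, closed operator $A$ is of
\emph{positive-type} if $(-\infty,0]\subset\rho(A)$ and
$\|R(-t)\|\lesssim(1+t)^{-1}$, $t\ge0$. For $\alpha\in[0,1]$ let
$\cX_\alpha=\dom(A^\alpha)$, with norm $\|A^\alpha u\|$. The following facts are
standard (cf.\ \cite[Chs.\ 3, 6]{Ha06}, \cite{Ko67}).

\smallskip
\noindent\textbf{(I)} $\dom(A)$ is dense in $\cX_\alpha$, $tR(-t)\to I$ strongly
in $\cX_\alpha$ as $t\to\infty$, and
$\|A^\alpha u\|\lesssim\|u\|^{1-\alpha}\|Au\|^\alpha$ for $u\in\dom(A)$.

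\noindent\textbf{(II)} If $u\in\cX_\alpha$, then
$\|AR(-t)u\|\lesssim t^{-\alpha}\|A^\alpha u\|$. If also $\alpha<1$, then
$\|AR(-t)u\|=o(t^{-\alpha})$ as $t\to\infty$.

\noindent\textbf{(III)} If $\|AR(-t)u\|=O(t^{-\alpha'})$ as $t\to\infty$, where
$\alpha<\alpha'\le1$, then $u\in\cX_\alpha$.
\smallskip

If $A-z$ is also of positive-type, then $\dom((A-z)^\alpha)=\cX_\alpha$. Indeed,
for $0<\alpha<1$, Balakrishnan's formula expresses $(A-z)^\alpha-A^\alpha$ on the
common core $\dom(A)$ as a multiple of the norm convergent integral
$\int_0^\infty t^\alpha[R(-t)-R(z-t)]\,dt$. Thus $\cX_\alpha$ is well defined
whenever $A+t_0$ is of positive-type for some $t_0\in\bbR$.

\begin{definition}\label{d2.3}
Let $A+t_0$ be of positive-type, and let $A_0$ be closed with
$\Omega\neq\emptyset$. We say that $\Delta_\alpha$ \emph{exists} if
$W(z_0)-I\in\cB_1(\cX_\alpha)$ for some $z_0\in\Omega$. In this case we put
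$\Delta_\alpha(z)={\det}_{\cX_\alpha}(W(z))$, $z\in\rho(A_0)$.
\end{definition}

If $A-z$ is of positive-type, then $(A-z)^\alpha$ is an isomorphism of
$\cX_\alpha$ onto $\cH$ which maps $\dom(A)$ onto $\dom((A-z)^{1-\alpha})$, and
\begin{equation}\label{2.5}
\ol{(A-z)^{\alpha}R_0(z)(A-z)^{1-\alpha}}=(A-z)^{\alpha}W(z)(A-z)^{-\alpha}.
\end{equation}
So $\Delta_\alpha$ exists precisely when the product on the left is defined on
$\dom((A-z)^{1-\alpha})$ and its closure lies in $I+\cB_1(\cH)$, and it is then
given by \eqref{1.1}.

\begin{theorem}\label{t2.4}
Let $A+t_0$ be of positive-type, let $A_0$ be closed, and suppose that
$\Delta_\alpha$ exists for some $\alpha\in[0,1]$. Then $\Delta_\alpha$ is
analytic on $\rho(A_0)$, and the following hold.

\noindent$(i)$ If $\dom(A_0)$ is a core for $(A+t_0)^\alpha$, then
$\Delta_\alpha$ has no zeros in $\Omega$ and \eqref{1.2} holds throughout
$\Omega$. Otherwise $\Delta_\alpha=0$ on $\Omega$.

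\noindent$(ii)$ For $z\in\Omega$,
\begin{equation}\label{2.6}
\Delta_\alpha(z)=\lim_{t\to\infty}{\det}_{\cH}\big((A-z)R(-t)(A_0+t)R_0(z)\big).
\end{equation}
In particular, $\Delta_\alpha(z)$ is the same for all $\alpha$ for which it exists.

\noindent$(iii)$ In the first case of $(i)$, $-t\in\rho(A_0)$ for large $t$, and
$\Delta_\alpha(-t)\to1$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Analyticity and $(i)$ are Theorem \ref{t2.2} with $\cX=\cX_\alpha$. By
\eqref{2.3}, the operator in \eqref{2.6} equals
\[
I+(t+z)(A-z)R(-t)[W(z)-I]R(z).
\]
By cyclicity its determinant is that of $K_t=I+(t+z)R(-t)[W(z)-I]$ in
$\cX_\alpha$. By (I), $K_t-W(z)\to0$ in trace norm, which proves $(ii)$. If
$\Delta_\alpha(z)\neq0$, the operator in \eqref{2.6} is invertible for large $t$,
so $-t\in\rho(A_0)$. Then $W(-t)K_t=W(z)$ by \eqref{2.2} and \eqref{2.3}, and
taking determinants proves $(iii)$.
\end{proof}

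\begin{remark}\label{r2.5}
$(i)$ Theorem \ref{t2.4} contains \cite[Theorem 2.8]{GZ12}. The choice
$\cX=\dom(A)$ in Theorem \ref{t2.2} gives the classical formula of
\cite[Sect.\ IV.3]{GK69}. The possibility of using modified determinants, under
the hypotheses \eqref{1.3}, is mentioned in \cite[Remark 1.3]{GHN13}.

\noindent$(ii)$ The determinant on the right of \eqref{2.6} is the generalized
perturbation determinant of \cite[Sect.\ 8.1]{Ya92} (see also \cite{MN14}), which
depends on a normalization point $-t$. By \eqref{2.6}, symmetrization amounts to
moving this point to infinity.
\end{remark}

\section{Boundary Data Maps and Reduction to Finite Dimensions}\label{s3}

Let $A_{\max}$ be a linear operator in $\cH$, and let $\gamma,\gamma'$ be linear
maps of $\dom(A_{\max})$ onto a finite-dimensional space $\cG$. Let $A$ and $A_0$
be the restrictions of $A_{\max}$ to $\ker(\gamma')$ and $\ker(\gamma)$,
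respectively. For $z\in\rho(A_0)$, the space $\dom(A_{\max})$ is the direct sum of
$\dom(A_0)$ and $\ker(A_{\max}-z)$, so $\gamma$ maps $\ker(A_{\max}-z)$
bijectively onto $\cG$. Denote the inverse by $P_0(z)$. As in \cite{CGM10}, the
\emph{boundary data map} is
\begin{equation}\label{3.1}
\Lambda(z)=\gamma'P_0(z)\in\cB(\cG),\quad z\in\rho(A_0).
\end{equation}
For $u\in\dom(A)$, the vector $u-R_0(z)(A-z)u$ lies in $\ker(A_{\max}-z)$ and has
the same image under $\gamma$ as $u$. This is Krein's formula in the form
\begin{equation}\label{3.2}
R_0(z)(A-z)u=u-P_0(z)\gamma u,\quad u\in\dom(A).
\end{equation}

\begin{lemma}\label{l3.1}
In this setting, assume Hypothesis \ref{h2.1}.

\noindent$(i)$ If $W(z_0)$ exists for some $z_0\in\Omega$, then
$\dom(A_0)\subseteq\cX$, and $\gamma$ is continuous on $\dom(A)$ in the norm of $\cX$.

\noindent$(ii)$ Suppose that, with respect to a decomposition $\cG=\cG_1\oplus\cG_2$,
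\begin{equation}\label{3.3}
\gamma'=(\gamma_1,\gamma_2),\quad\gamma=(\gamma_1,C\gamma_2+\beta),\quad C\in\cB(\cG_2),
\end{equation}
where $\ker(\gamma_1)\subseteq\cX$ and $\beta$ is continuous on $\ker(\gamma_1)$
in the norm of $\cX$. Then $W(z)$ exists, $W(z)-I$ has finite rank, and
\begin{equation}\label{3.4}
{\det}_{\cX}(W(z))=\det(C)\det(\Lambda(z)),\quad z\in\rho(A_0).
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ The inclusion was noted in Section \ref{s2}. Continuity follows from
\eqref{3.2}, since $P_0(z_0)$ is injective and $\cG$ is finite-dimensional.

$(ii)$ The restriction $P$ of $P_0(z)$ to $\cG_2$ maps into $\ker(\gamma_1)$ and
satisfies $(C\gamma_2+\beta)P=I$. Extend $\beta$ by continuity from
$\ker(\gamma_1)$ to $\cX$. Since $\gamma u=(0,\beta u)$ on $\dom(A)$, \eqref{3.2}
gives $W(z)=I-P\beta$. Hence
\[
{\det}_{\cX}(W(z))={\det}_{\cG_2}(I-\beta P)=\det(C)\,{\det}_{\cG_2}(\gamma_2P).
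\]
The matrix $\Lambda(z)$ is block triangular with diagonal blocks $I$ and
$\gamma_2P$, and \eqref{3.4} follows.
\end{proof}

\section{Square Root Domains for Sturm--Liouville Operators \\
with Arbitrary Weights}\label{s4}

To apply Lemma \ref{l3.1} to \eqref{1.5} we must identify $\cX_{1/2}$. Our
assumptions are as follows.

\begin{hypothesis}\label{h4.1}
Let $(a,b)$ be a finite interval, $m\in\bbN$, and let $\mu,\nu\in L^1((a,b);dx)$
be positive a.e. Assume that $q\in L^1((a,b);dx)^{m\times m}$ and
\[
r=\mu r_0,\quad p=\nu^{-1}p_0,\quad r_0,p_0\in L^\infty((a,b);dx)^{m\times m},
\]
where $\Re(r_0)\ge\delta I$ and $\Re(p_0)\ge\delta I$ a.e.\ for some $\delta>0$.
\end{hypothesis}

For $m=1$ these are the conditions stated after \eqref{1.5}, with $\mu=|r|$ and
$\nu=1/|p|$. Let $\cH=L^2((a,b);\mu\,dx)^m$, and write $(\cdot,\cdot)_2$ and
$\|\cdot\|_2$ for the unweighted scalar product and norm. Put
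$\partial u=\nu^{-1/2}u'$ and
\[
\cV=\{u\in AC([a,b])^m\,|\,\|\partial u\|_2<\infty\},\quad
\|u\|_{\cV}^2=\|\partial u\|_2^2+\|u\|^2.
\]
One has $|u(y)-u(x)|^2\le\|\partial u\|_2^2\int_x^y\nu$. Dividing $(a,b)$ into
finitely many intervals of small $\nu$-measure, one obtains
\begin{equation}\label{4.1}
\|u\|_\infty^2\le\varepsilon\|\partial u\|_2^2+C_\varepsilon\|u\|^2,
\quad u\in\cV,\ \varepsilon>0.
\end{equation}
Thus $\cV$ is a Hilbert space, and for $m=1$ it is an algebra.

Let $A_{\max}u=\tau u$ on the set of $u$ with $u,pu'\in AC([a,b])^m$ and
$\tau u\in\cH$. This set is contained in $\cV$. The traces
\[
\gamma_Du=(u(a),u(b)),\quad\gamma_Nu=((pu')(a),-(pu')(b))
\]
together map it onto $\bbC^{2m}\oplus\bbC^{2m}$. Fix a subspace
$Y\subseteq\bbC^{2m}$, with orthogonal projection $\Pi$, and $\Theta\in\cB(Y)$,
extended by zero on $Y^\perp$. Let $A$ be the restriction of $A_{\max}$ defined by
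\begin{equation}\label{4.2}
\gamma_Du\in Y,\quad\Pi\gamma_Nu=\Theta\gamma_Du.
\end{equation}
For $m=1$ this class includes all separated boundary conditions and all the
self-adjoint ones of \cite{CGNZ14}. Introduce
$\cV_Y=\{u\in\cV\,|\,\gamma_Du\in Y\}$, which is dense in $\cH$, and the forms
\[
\gq(v,u)=(\partial v,p_0\partial u)_2+\gk(v,u),\quad
\gk(v,u)=\int_a^b\la v,qu\ra\,dx+\la\gamma_Dv,\Theta\gamma_Du\ra
\]
on $\cV$. An integration by parts yields
\begin{equation}\label{4.3}
(v,r_0\tau u)=\gq(v,u)+\la\gamma_Dv,\gamma_Nu-\Theta\gamma_Du\ra,
\quad v\in\cV,\ u\in\dom(A_{\max}).
\end{equation}
Replacing $q$ by $q+t_0r$ replaces $A$ by $A+t_0$. By \eqref{4.1} we may
therefore assume in the proofs that
\begin{equation}\label{4.4}
\Re(\gq(u,u))\gtrsim\|u\|_{\cV}^2,\quad u\in\cV.
\end{equation}
Then $r_0A$ is the m-sectorial operator associated with $\gq$ on $\cV_Y$, so
$\dom(A)$ is dense in $\cV_Y$. Moreover,
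\begin{equation}\label{4.5}
A^*=r_0^*A^\sharp(r_0^*)^{-1},
\end{equation}
where $\sharp$ indicates that $p,q,r,\Theta$ are replaced by their adjoints.

We begin with a quadratic estimate. The comparison function in its proof is a
heat flow analog of the adapted martingales of Coifman, Jones, and Semmes
\cite{CJS89}. In place of a Carleson measure argument we differentiate an
integral along the heat flow, in the spirit of \cite{PV02}. No covering of the
interval is involved, which is why the weights may be arbitrary.

\begin{lemma}\label{l4.2}
Assume Hypothesis \ref{h4.1}, and let $\cW=\cV$ or $\cW=\cV_{\{0\}}$. For
$h\in\cH$ and $s>0$, let $w_s\in\cW$ be the solution of
\begin{equation}\label{4.6}
(v,r_0w_s)+s(\partial v,p_0\partial w_s)_2=(v,h),\quad v\in\cW.
\end{equation}
Then $\int_0^\infty\|\partial w_s\|_2^2\,ds\lesssim\|h\|^2$, with a constant
depending only on $m$, $\delta$, $\|r_0\|_\infty$, and $\|p_0\|_\infty$.
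\end{lemma}

\begin{proof}
Let $L$ and $L_N$ be the nonnegative self-adjoint operators associated with the
form $\|\partial u\|_2^2$ on $\cW$ and on $\cV$, respectively. Both act
componentwise. Set
\[
F_s=e^{-sL}h,\quad B_s=e^{-sL_N}r_0,\quad g_s=B_s^{-1}F_s,
\]
where the semigroup is applied to each entry of $r_0$. By the Beurling--Deny
criterion $e^{-sL_N}$ preserves positivity, and it fixes the constants. Hence
$|B_s|\le\|r_0\|_\infty$ and $\Re(B_s)\ge\delta I$. It follows that $g_s\in\cW$ and
\begin{equation}\label{4.7}
|g_s|\lesssim|F_s|,\quad|\partial g_s|\lesssim|\partial F_s|+|\partial B_s||F_s|.
\end{equation}
For $s>0$ the entries of $F_s$ and $B_s$ depend smoothly on $s$ in the norm of
$\cV$. Write $\|v\|_{[s]}^2=\|\partial v\|_2^2+s^{-1}\|v\|^2$ and
$\dot F_s=dF_s/ds$. The spectral theorem gives
\begin{equation}\label{4.8}
\int_0^\infty\big(\|\partial F_s\|_2^2+s^2\|\dot F_s\|_{[s]}^2\big)\,ds\le\|h\|^2.
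\end{equation}

We first prove that
\begin{align}
\int_0^\infty\big\||\partial B_s|F_s\big\|_2^2\,ds&\lesssim\|h\|^2,\label{4.9}\\
\int_0^s\big\||\partial B_\sigma|v\big\|_2\,d\sigma&\lesssim s\|v\|_{[s]},
\quad v\in\cV,\ s>0.\label{4.10}
\end{align}
Let $\psi$ be an entry of $B_s$ and $f$ a component of $F_s$. Testing their heat
equations with $|f|^2\psi$ and $|\psi|^2f$, respectively, one finds
\begin{align*}
\frac{d}{ds}\int_a^b|\psi|^2|f|^2\mu\,dx
&=-2\int_a^b\big[|f|^2|\partial\psi|^2+|\psi|^2|\partial f|^2
+\partial(|f|^2)\,\partial(|\psi|^2)\big]dx\\
&\le-\|f\partial\psi\|_2^2+14\|r_0\|_\infty^2\|\partial f\|_2^2.
\end{align*}
Integration in $s$ and \eqref{4.8} give \eqref{4.9}. If instead $f$ is a
component of the $s$-independent function $v$, the derivative equals
$-\int_a^b[2|f|^2|\partial\psi|^2+\partial(|f|^2)\partial(|\psi|^2)]dx$ and obeys
the same upper bound. Hence
$\int_0^s\||\partial B_\sigma|v\|_2^2\,d\sigma\lesssim s\|v\|_{[s]}^2$, and
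\eqref{4.10} follows from the Cauchy--Schwarz inequality.

Next, $h-r_0g_s=(h-F_s)-(r_0-B_s)g_s$. For $v\in\cW$ the two heat equations
therefore yield
\[
(v,h-r_0g_s)=\int_0^s\big[(\partial v,\partial F_\sigma)_2
-(\partial v,(\partial B_\sigma)g_s)_2-(v,(\partial B_\sigma)\partial g_s)_2\big]d\sigma.
\]
By \eqref{4.10}, the last term contributes at most a constant times
$s\|v\|_{[s]}\|\partial g_s\|_2$. In the middle term we use \eqref{4.7} and
$F_s=F_\sigma+\int_\sigma^s\dot F_\lambda\,d\lambda$. Interchanging the
integrations and applying \eqref{4.10} to $\dot F_\lambda$ on $(0,\lambda)$ gives
\[
\int_0^s\big\||\partial B_\sigma|F_s\big\|_2\,d\sigma
\lesssim\int_0^s\big\||\partial B_\sigma|F_\sigma\big\|_2\,d\sigma
+\int_0^s\lambda\|\dot F_\lambda\|_{[\lambda]}\,d\lambda.
\]
Altogether, $|(v,h-r_0g_s)|\lesssim s\|v\|_{[s]}\,k(s)$, where
\[
k(s)=\|\partial g_s\|_2+\frac1s\int_0^s\Big[\|\partial F_\sigma\|_2
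+\big\||\partial B_\sigma|F_\sigma\big\|_2+\sigma\|\dot F_\sigma\|_{[\sigma]}\Big]d\sigma.
\]
By \eqref{4.7}--\eqref{4.9} and Hardy's inequality,
$\int_0^\infty k(s)^2ds\lesssim\|h\|^2$. Finally, take $v=w_s-g_s$ in \eqref{4.6}.
Then
\[
\delta s\|v\|_{[s]}^2\le\Re\big[(v,h-r_0g_s)-s(\partial v,p_0\partial g_s)_2\big]
\lesssim s\|v\|_{[s]}\,k(s),
\]
and so $\|\partial w_s\|_2\le\|v\|_{[s]}+\|\partial g_s\|_2\lesssim k(s)$.
\end{proof}

Let $\cV^*$ be the space of bounded antilinear functionals on $\cV$, and identify
$f\in\cH$ with $(\cdot,f)\in\cV^*$. For $t\ge0$ the form
$\gq_t(v,u)=\gq(v,u)+t(v,r_0u)$ is bounded and coercive, uniformly in $t$, for
the norm $\|v\|_t^2=\|v\|_{\cV}^2+t\|v\|^2$. Given a closed subspace
$\cU\subseteq\cV$ and $\varphi\in\cV^*$, the Lax--Milgram lemma provides
$G_{\cU}(t)\varphi\in\cU$ with
\begin{equation}\label{4.11}
\gq_t(v,G_{\cU}(t)\varphi)=\varphi(v),\ v\in\cU,\qquad
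\|G_{\cU}(t)\varphi\|_t\lesssim\sup_{v\in\cU\setminus\{0\}}|\varphi(v)|/\|v\|_t.
\end{equation}
In particular, $\|G_{\cU}(t)\varphi\|_t\lesssim\|\varphi\|_{\cV^*}$ and
$\|G_{\cU}(t)f\|\lesssim(1+t)^{-1}\|f\|$. We call $\cU$ \emph{admissible} if
\begin{align}
\int_0^\infty\|G_{\cU}(t)\varphi\|^2\,dt&\lesssim\|\varphi\|_{\cV^*}^2,
\quad\varphi\in\cV^*,\label{4.12}\\
\int_0^\infty\|G_{\cU}(t)f\|_{\cV}^2\,dt&\lesssim\|f\|^2,\quad f\in\cH,\label{4.13}
\end{align}
and the same estimates hold for $G_{\cU}^\sharp$. The adjoint coefficients again
satisfy Hypothesis \ref{h4.1} and \eqref{4.4}, so in the next two proofs it
suffices to derive \eqref{4.12} and \eqref{4.13}.

\begin{lemma}\label{l4.3}
Assume Hypothesis \ref{h4.1} and \eqref{4.4}. Then $\cV$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{4.11} only $t\ge1$ matters. Let $G^0(t)$, $t\ge1$, be the solution
operator on $\cV$ with $\gk$ omitted. We first prove the estimates for $G^0$.
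The function $tG^0(t)f$ solves \eqref{4.6} with $s=1/t$, $h=f$, and $\cW=\cV$.
Hence Lemma \ref{l4.2} and $\|G^0(t)f\|\lesssim t^{-1}\|f\|$ give \eqref{4.13}.

For \eqref{4.12} we pass to the equation satisfied by the flux, a familiar step
in one dimension (cf.\ \cite{AMN97}, \cite{KM85}). By the Riesz lemma,
\[
\varphi(v)=\int_a^b\la v',h\ra\,dx+(v,f),\quad
\int_a^b|h|^2\nu\,dx+\|f\|^2=\|\varphi\|_{\cV^*}^2.
\]
The contribution of $f$ is $O(t^{-1}\|f\|)$, so let $f=0$. Put $w=G^0(t)\varphi$
and $y=h-pw'$. Then $\int_a^b\la v',y\ra\,dx=t\int_a^b\la v,rw\ra\,dx$ for all
$v\in\cV$. Thus $y$ is absolutely continuous, $y'=-trw$, and $y(a)=y(b)=0$. If
$\eta\in AC([a,b])^m$ vanishes at $a$ and $b$, and $\int_a^b|\eta'|^2\mu^{-1}dx<\infty$,
the identity $\int_a^b\la\eta,w\ra'\,dx=0$ becomes
\[
\int_a^b\la\eta,p^{-1}y\ra\,dx+\frac1t\int_a^b\la\eta',r^{-1}y'\ra\,dx
=\int_a^b\la\eta,p^{-1}h\ra\,dx.
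\]
This is \eqref{4.6} with Dirichlet conditions, with $s=1/t$, and with
$(\mu,\nu,r_0,p_0,h)$ replaced by $(\nu,\mu,p_0^{-1},r_0^{-1},p_0^{-1}h)$. Since
$\int_a^b|y'|^2\mu^{-1}dx=t^2\|r_0w\|^2$ and $|ds|=t^{-2}dt$, Lemma \ref{l4.2}
gives \eqref{4.12} for $G^0$.

We now restore $\gk$. Estimate \eqref{4.13} follows from \eqref{4.11} and
\[
G_{\cV}(t)f=G^0(t)f-G_{\cV}(t)\gk(\cdot,G^0(t)f).
\]
Next, $w=G_{\cV}(t)\varphi$ satisfies $w=G^0(t)[\varphi-\gk(\cdot,w)]$ and
$\|w\|_\infty\lesssim\|\varphi\|_{\cV^*}$. The functionals
$\epsilon_{x,i}(v)=\ol{v_i(x)}$ depend continuously on $x\in[a,b]$ in $\cV^*$. If
$dM$ denotes $|q|\,dx$ plus unit masses at $a$ and $b$, then
\[
\|w\|\lesssim\|G^0(t)\varphi\|+\|\varphi\|_{\cV^*}\sum_{i=1}^m
\int_{[a,b]}\|G^0(t)\epsilon_{x,i}\|\,dM(x).
\]
Minkowski's inequality in $L^2((1,\infty);dt)$ completes the proof of \eqref{4.12}.
\end{proof}

The boundary conditions are imposed one at a time.

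\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.1} and \eqref{4.4}. If $\cU$ is admissible and
$\ell\in\cV^*$, then $\cU_1=\cU\cap\ker(\ell)$ is admissible.
\end{lemma}

\begin{proof}
We may assume $\cU_1\neq\cU$. Put $e_t=G_{\cU}(t)\ell$ and
$e_t^\sharp=G_{\cU}^\sharp(t)\ell$, and introduce the positive continuous functions
\[
\omega(t)=\|e_t\|+\|e_t^\sharp\|,\quad
\widetilde\omega(t)=\|e_t\|_{\cV}+\|e_t^\sharp\|_{\cV}.
\]
Fix $t>0$ and choose $k\in\cU$ with $\ell(v)=(v,k)_{\cV}+(v,tk)$ for $v\in\cU$.
Then $\|k\|_t^2=\gq_t(k,e_t)\lesssim\|k\|_t\|e_t\|_t$, so
$\|k\|_t^2\lesssim\|e_t\|_t^2\lesssim|\ell(e_t)|$. Applying
\eqref{4.11}--\eqref{4.13} separately to the two summands of $\ell$ gives
\begin{equation}\label{4.14}
\begin{split}
\int_t^\infty\omega(s)^2ds&\lesssim\|k\|_{\cV}^2+t^{-1}\|tk\|^2\lesssim|\ell(e_t)|,\\
\int_0^t\widetilde\omega(s)^2ds&\lesssim t\|k\|_{\cV}^2+\|tk\|^2\lesssim t|\ell(e_t)|.
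\end{split}
\end{equation}

Let $w_t=G_{\cU}(t)\varphi$. Then $G_{\cU_1}(t)\varphi=w_t-\lambda_te_t$, where
$|\lambda_t|=|\ell(w_t)|/|\ell(e_t)|$. Differentiating \eqref{4.11} in $t$ yields
\[
\gq_t\big(v,\tfrac{d}{dt}w_t\big)=-(v,r_0w_t),\quad
\gq_t\big(v,\tfrac{d}{dt}(tw_t)\big)=\gq(v,w_t),\quad v\in\cU.
\]
Take $v=e_t^\sharp$, and note that $|\gq_t(e_t^\sharp,u)|=|\ell(u)|$ for
$u\in\cU$. As $t\to\infty$, $w_t$ is bounded in $\cV$ and tends to zero in $\cH$,
so $\ell(w_t)\to0$. Integration therefore gives
\[
|\ell(w_t)|\lesssim\int_t^\infty\omega(s)\|w_s\|\,ds,\quad
t|\ell(w_t)|\lesssim\int_0^t\widetilde\omega(s)\|w_s\|_{\cV}\,ds.
\]
Together with \eqref{4.14} this implies
\[
\|\lambda_te_t\|\lesssim\omega(t)
\frac{\int_t^\infty\omega(s)\|w_s\|\,ds}{\int_t^\infty\omega(s)^2ds},\quad
\|\lambda_te_t\|_{\cV}\lesssim\widetilde\omega(t)
\frac{\int_0^t\widetilde\omega(s)\|w_s\|_{\cV}\,ds}{\int_0^t\widetilde\omega(s)^2ds}.
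\]
Apply Hardy's inequality in the variables $x=\int_t^\infty\omega^2$ and
$x=\int_0^t\widetilde\omega^2$, respectively. It shows that the norms of the two
right-hand sides in $L^2((0,\infty);dt)$ are at most twice those of $\|w_t\|$ and
$\|w_t\|_{\cV}$. Thus \eqref{4.12} and \eqref{4.13} pass from $\cU$ to $\cU_1$.
\end{proof}

\begin{theorem}\label{t4.5}
Assume Hypothesis \ref{h4.1}, and let $A$ be defined by \eqref{4.2}. Then for all
sufficiently large $t_0$, the operator $A+t_0$ is of positive-type and
\begin{equation}\label{4.15}
\dom\big((A+t_0)^{1/2}\big)=\cV_Y,\quad
\|u\|_{\cV}\lesssim\big\|(A+t_0)^{1/2}u\big\|\lesssim\|u\|_{\cV},\quad u\in\cV_Y.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{4.4} and $t_0=0$. By Lemmas \ref{l4.3} and \ref{l4.4}, $\cU=\cV_Y$
is admissible. One has
\[
R(-t)f=G_{\cU}(t)r_0f,\quad AR(-t)u=G_{\cU}(t)\gq(\cdot,u),\quad f\in\cH,\ u\in\cU.
\]
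Thus $A$ is of positive-type, and
$t^{1/2}\|AR(-t)^2f\|\lesssim\|R(-t)f\|_{\cV}$ by \eqref{4.11}. Consequently,
\[
\int_0^\infty\|AR(-t)u\|^2dt\lesssim\|u\|_{\cV}^2,\quad
\int_0^\infty t\|AR(-t)^2f\|^2dt\lesssim\|f\|^2.
\]
The second estimate also holds for $A^\sharp$, and hence for $A^*$ by \eqref{4.5}.

The rest is the usual duality argument (cf.\ \cite{Ka62}). For $u\in\dom(A)$,
$A^{1/2}u=(8/\pi)\int_0^\infty t^{1/2}A^2R(-t)^3u\,dt$, so that
\[
|(f,A^{1/2}u)|\lesssim\int_0^\infty t^{1/2}\|A^*(A^*+t)^{-2}f\|\,\|AR(-t)u\|\,dt
\lesssim\|f\|\|u\|_{\cV},\quad f\in\cH.
\]
By density, $\cU\subseteq\dom(A^{1/2})$ and $\|A^{1/2}u\|\lesssim\|u\|_{\cV}$ on
$\cU$. The same is true of $A^\sharp$. For $u\in\dom(A)$, \eqref{4.4} and
\eqref{4.5} now give
\[
\|u\|_{\cV}^2\lesssim|(r_0^*u,Au)|=\big|\big(r_0^*(A^\sharp)^{1/2}u,A^{1/2}u\big)\big|
\lesssim\|u\|_{\cV}\|A^{1/2}u\|.
\]
Since $\dom(A)$ is a core for $A^{1/2}$, this proves \eqref{4.15}.
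\end{proof}

\section{Boundary Data Maps and Perturbation Determinants \\
for Non-Self-Adjoint Differential Operators}\label{s5}

In this section $\gamma'$ and $\gamma$ are systems of linearly independent
boundary forms, as many as there are linearly independent solutions of
$\tau u=zu$. The operators $A$, $A_0$ and the map $\Lambda$ are those of
Section \ref{s3}. The spectrum of a realization is the zero set of an entire
characteristic determinant. Hence $\Omega\neq\emptyset$ as soon as both resolvent
sets are nonempty.

We start with Sturm--Liouville operators. The conditions \eqref{4.2} read
$\gamma'u=0$, where
\begin{equation}\label{5.1}
\gamma'=\big((I-\Pi)\gamma_D,\,N'\Pi\gamma_N+D'\Pi\gamma_D\big),\quad
N',D'\in\cB(Y),\ \det(N')\neq0,
\end{equation}
and $\Theta=-(N')^{-1}D'$. Determinants on the space $\{0\}$ are equal to $1$.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h4.1}, let $\gamma'$ be given by \eqref{5.1}, and let
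$\gamma$ be arbitrary with $\rho(A_0)\neq\emptyset$. Then $\Delta_{1/2}$ exists if
and only if $\gamma$ can be brought by row operations to the form
\begin{equation}\label{5.2}
\gamma=\big((I-\Pi)\gamma_D,\,N\Pi\gamma_N+D\Pi\gamma_D\big),\quad N,D\in\cB(Y).
\end{equation}
$($For $Y=\bbC^{2m}$ this is no restriction.$)$ With $\gamma$ in this form,
\begin{equation}\label{5.3}
\Delta_{1/2}(z)=\frac{\det(N)}{\det(N')}\det(\Lambda(z)),\quad z\in\rho(A_0).
\end{equation}
If $\det(N)\neq0$, the trace formula \eqref{1.2} holds on $\rho(A)\cap\rho(A_0)$.
\end{theorem}

\begin{proof}
We may assume \eqref{4.4}. By Theorem \ref{t4.5}, $\cX_{1/2}=\cV_Y$. If
\eqref{5.2} holds, then so does \eqref{3.3}, with $\gamma_1=(I-\Pi)\gamma_D$,
$C=N(N')^{-1}$, and $\beta=(D-CD')\Pi\gamma_D$. Here
$\ker(\gamma_1)\subseteq\cV_Y$, and $\beta$ is continuous by \eqref{4.1}.
Lemma \ref{l3.1}\,$(ii)$ gives existence and \eqref{5.3}. Since $\Lambda(z)$ is
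invertible for $z\in\Omega$, the last assertion follows from Theorem \ref{t2.4}.

Conversely, let $\Delta_{1/2}$ exist. By Lemma \ref{l3.1}\,$(i)$, $\gamma_1$
vanishes on $\ker(\gamma)$. Row operations therefore lead to
\[
\gamma=\big(\gamma_1,\,N\Pi\gamma_N+D\Pi\gamma_D+E(I-\Pi)\gamma_N\big),
\quad E\in\cB(Y^\perp,Y).
\]
By the same lemma, \eqref{4.1}, and \eqref{4.2}, the map $E(I-\Pi)\gamma_N$ is
$\cV$-continuous on $\dom(A)$. Let $\xi\in Y^\perp$ belong to the range of $E^*$,
and choose $v\in\cV$ with $\gamma_Dv=\xi$. By \eqref{4.3}, the functional
\[
u\mapsto(v,r_0Au)=\gq(v,u)+\la\xi,\gamma_Nu\ra
\]
is $\cV$-continuous on $\dom(A)$. By the Lax--Milgram lemma it equals
$\gq(v_1,u)=(v_1,r_0Au)$ for some $v_1\in\cV_Y$. Since $r_0A$ is onto, $v=v_1$.
Thus $\xi\in Y\cap Y^\perp=\{0\}$, and $E=0$.
\end{proof}

Next we consider, in $\cH=L^2((a,b);dx)^m$ with $(a,b)$ finite, the expression
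\begin{equation}\label{5.4}
\tau u=p\Big[u^{(n)}+\sum_{j=0}^{n-1}q_ju^{(j)}\Big],\quad
p,p^{-1}\in(L^\infty)^{m\times m},\quad q_j\in(L^1)^{m\times m}.
\end{equation}
The domain of $A_{\max}$ consists of all $u$ with
$u,\dots,u^{(n-1)}\in AC([a,b])^m$ and $\tau u\in\cH$. A boundary form is a linear
functional of the \emph{jet} $(u^{(j)}(a),u^{(j)}(b))_{0\le j<n}$. Let
$\cF_{\le s}$ and $\cF_{<s}$ be the spaces of forms which involve only derivatives
of order $j\le s$ and $j<s$, respectively. Let $\cL'$ and $\cL$ be the spans of
the components of $\gamma'$ and $\gamma$. The threshold $s=n\alpha-1/2$ below is
the one familiar from the interpolation results of Grisvard \cite{Gr67} and Seeley
\cite{Se72} for smooth problems. We give a direct argument, which uses only the
resolvent bound for $A$.

\begin{theorem}\label{t5.2}
Let $\tau$ be given by \eqref{5.4}. Suppose that $A+t_0$ is of positive-type for
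some $t_0$, and that $\rho(A_0)\neq\emptyset$. Let $\alpha\in[0,1]$ and
$s=n\alpha-1/2$. Then $\Delta_\alpha$ exists if and only if
\begin{equation}\label{5.5}
\cL'\cap\cF_{\le s}\subseteq\cL\subseteq\cL'+\cF_{<s}.
\end{equation}
In this case row operations bring $\gamma'$ and $\gamma$ to the form \eqref{3.3},
where the components of $\gamma_1$ form a basis of $\cL'\cap\cF_{\le s}$ and those
of $\beta$ lie in $\cF_{<s}$. With $\gamma'$ and $\gamma$ in this form,
\begin{equation}\label{5.6}
\Delta_\alpha(z)=\det(C)\det(\Lambda(z)),\quad z\in\rho(A_0).
\end{equation}
If $\det(C)\neq0$, the trace formula \eqref{1.2} holds on $\rho(A)\cap\rho(A_0)$.
\end{theorem}

\begin{proof}
Changing $q_0$, we may take $t_0=0$. Put $\alpha_j=(j+1/2)/n\in(0,1)$ for
$0\le j<n$, and $t=\kappa^n$. We need two estimates, valid for $t\ge t_1$ with
$t_1$ large. The first is
\begin{equation}\label{5.7}
\|u^{(j)}\|_\infty\lesssim t^{\alpha_j}\big(\|u\|+t^{-1}\|\tau u\|\big),
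\quad u\in\dom(A_{\max}).
\end{equation}
To see this, let $J$ be an interval of length $1/\kappa$ and
$M=\max_{j<n}\kappa^{-j}\sup_J|u^{(j)}|$. By Taylor's formula and the equivalence
of norms on polynomials of degree less than $n$,
\[
M\lesssim\kappa^{1/2}\|u\|+\kappa^{1-n}\|u^{(n)}\|_{L^1(J)}
\lesssim\kappa^{1/2}\big(\|u\|+t^{-1}\|\tau u\|\big)+M\sum_j\|q_j\|_{L^1(J)}.
\]
The last term can be absorbed for large $\kappa$.

Second, if $\xi$ is a jet whose entries of order less than $j$ vanish, there are
$\phi_t\in\dom(A_{\max})$ with jet $\xi$ and
\begin{equation}\label{5.8}
\|\phi_t\|+t^{-1}\|\tau\phi_t\|\lesssim t^{-\alpha_j}.
\end{equation}
Indeed, in the variable $y=\kappa(x-a)\in[0,1]$, the equation $\tau\phi=tpf$
becomes $\psi^{(n)}+\sum_iq_{i,\kappa}\psi^{(i)}=f$, where $q_{i,\kappa}\to0$ in
$L^1((0,1))$. Let $f$ range over the vector polynomials of degree less than $n$,
and take zero Cauchy data at $0$. The map from $f$ to the Cauchy data at $1$ is
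bijective for the equation $\psi^{(n)}=f$. It therefore has a uniformly bounded
inverse for large $\kappa$. So the rescaled data of $\xi$ at $a$, which are
$O(\kappa^{-j})$, can be joined to zero data at $y=1$ with
$|\psi|+|f|=O(\kappa^{-j})$. Extending by zero and doing the same at $b$ proves
\eqref{5.8}.

Let $u\in\cX_\alpha\cap\dom(A_{\max})$ and $u_t=AR(-t)u=u-tR(-t)u$. Then
$u-u_t\in\dom(A)$ and $\tau u_t=\tau u-tu_t$. Let $\ell$ be a form of order
$j\le s$, so that $\alpha_j\le\alpha$. By \eqref{5.7} and (II),
\begin{equation}\label{5.9}
|\ell(u_t)|\lesssim t^{\alpha_j}\big(\|u_t\|+t^{-1}\|\tau u\|\big)\to0,
\quad t\to\infty.
\end{equation}
If $\ell\in\cL'$, then $\ell(u)=\ell(u_t)$, and hence $\ell(u)=0$. Conversely,
suppose $u\in\dom(A_{\max})$ is annihilated by $\cL'\cap\cF_{\le s}$. Its jet is
then the sum of a jet annihilated by $\cL'$ and a jet $\xi$ annihilated by
$\cF_{\le s}$. If $\xi=0$, then $u\in\dom(A)$. Otherwise use \eqref{5.8} with $j$
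the least integer greater than $s$. Since $u-\phi_t\in\dom(A)$,
\[
AR(-t)u=R(-t)\tau(u-\phi_t)+AR(-t)\phi_t=O(t^{-\alpha_j}),
\]
and $u\in\cX_\alpha$ by (III). We have shown that
\begin{equation}\label{5.10}
\cX_\alpha\cap\dom(A_{\max})=\{u\in\dom(A_{\max})\,|\,\ell(u)=0
\text{ for all }\ell\in\cL'\cap\cF_{\le s}\}.
\end{equation}

Every form $\ell$ of order $j<s$ is $\cX_\alpha$-continuous on this space. In
fact, $\tau(u_t-u_{2t})=2tu_{2t}-tu_t$, so \eqref{5.7} and (II) give
\[
|\ell(u_t-u_{2t})|\lesssim t^{\alpha_j-\alpha}\|A^\alpha u\|,\quad
|\ell(u-u_{t_1})|\lesssim\|u\|.
\]
It remains to sum over $t=2^kt_1$, $k\ge0$, and to use \eqref{5.9}.

Now assume \eqref{5.5}. Extend a basis $\gamma_1$ of $\cL'\cap\cF_{\le s}$ to bases
of $\cL'$ and of $\cL$. By the second inclusion in \eqref{5.5}, subtraction of
combinations of the components of $\gamma_1$ brings the latter basis to the form
\eqref{3.3}. The hypotheses of Lemma \ref{l3.1}\,$(ii)$ have just been verified.
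This proves existence and \eqref{5.6}, and the trace formula follows from
Theorem \ref{t2.4}.

Conversely, let $\Delta_\alpha$ exist. Lemma \ref{l3.1}\,$(i)$ and \eqref{5.10}
give the first inclusion in \eqref{5.5}. Suppose that $\ell\in\cL$ does not belong
to $\cL'+\cF_{<s}$. Choose a jet $\xi$ annihilated by $\cL'+\cF_{<s}$ with
$\ell(\xi)=1$, and use \eqref{5.8} with $j$ the least integer such that $j\ge s$.
Then $\phi_t\in\dom(A)$, $\phi_t\to0$ in $\cH$, and
$\|A^\alpha\phi_t\|\lesssim t^{\alpha-\alpha_j}\lesssim1$ by (I). Hence
$\phi_t\to0$ weakly in $\cX_\alpha$, while $\ell(\phi_t)=1$. This contradicts the
continuity in Lemma \ref{l3.1}\,$(i)$.
\end{proof}

\begin{remark}\label{r5.3}
$(i)$ For Schr\"odinger operators with separated boundary conditions and
$\sin(\theta_0')\sin(\theta_R')\neq0$, Theorem \ref{t5.2} gives \eqref{1.4} for
complex potentials and complex angles. If $A\neq A_0$, it also shows that
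$\Delta_\alpha$ exists exactly for $1/4<\alpha<3/4$.

\noindent$(ii)$ Exponents other than $1/2$ can be indispensable. Let
$\tau u=u^{(4)}$, and let $A$ be given by $u=u'''=0$ at both endpoints. This
problem is elliptic with parameter along the negative half-line, so $A+t_0$ is of
positive-type for large $t_0$ \cite{AV64}. Let $A_0$ be obtained by changing
$u'''(a)=0$ to $u'''(a)+u''(a)=0$. Then $\Delta_\alpha$ exists exactly for
$5/8<\alpha<7/8$, and it equals $\det(\Lambda(z))$.
\end{remark}

Theorem \ref{t5.1} permits arbitrary weights, and Theorem \ref{t5.2} permits
arbitrary realizations $A$ of positive-type. We conclude by showing that the
criterion \eqref{5.5} fails if both are permitted at once.

\begin{example}\label{e5.4}
Let $\tau u=-r^{-1}u''$ on $(0,2)$, where $r(x)=x^{-4}e^{-2/x}$ on $(0,1)$ and
$r(x)=e^2r(2-x)$ on $(1,2)$. Put
\[
\gamma_1u=u(0)-u(2),\quad\gamma_2u=u'(0)+u'(2),\quad\beta u=u(0),
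\]
and let $\gamma'=(\gamma_1,\gamma_2)$, $\gamma=(\gamma_1,\gamma_2+\beta)$. Then
Hypothesis \ref{h4.1} holds, and so does \eqref{5.5} with $n=2$, $\alpha=1/2$. We
claim that $A+t_0$ is of positive-type for large $t_0$ and
$\rho(A_0)\neq\emptyset$, but that $\Delta_{1/2}$ does not exist.

With $K_0$ the modified Bessel function, $k_t(x)=xK_0(t^{1/2}e^{-1/x})$ solves
$\tau k_t=-tk_t$ on $(0,1)$. For a constant $c$ one has
\[
k_t(0)=1,\quad k_t'(0)=c-\tfrac12\ln(t),\quad
t\int_0^1k_t^2r\,dx\underset{t\to\infty}{\longrightarrow}\int_0^\infty yK_0(y)^2dy=\tfrac12.
\]
Let $\psi_t$ solve $\tau\psi_t=-t\psi_t$ with $\psi_t(0)=\psi_t(2)=1$, and let
$R_D$ be the resolvent of the self-adjoint Dirichlet realization. Take a smooth
cutoff $\chi$ which equals $1$ near $0$ and vanishes on $[1/2,2]$. Applying
$\tau+t$ to $(\chi k_t)(x)+(\chi k_{e^2t})(2-x)$ produces an error which is
exponentially small in $t^{1/2}$. After correcting it by means of $R_D(-t)$, one finds
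\begin{equation}\label{5.11}
\gamma_2\psi_t\to1,\quad t\|\psi_t\|^2\to1,\quad t\to\infty.
\end{equation}
Hence $-t\in\rho(A)\cap\rho(A_0)$ for large $t$, and
\[
R(-t)f=R_D(-t)f-\frac{\gamma_2R_D(-t)f}{\gamma_2\psi_t}\,\psi_t.
\]
The solutions with boundary values $(1,0)$ and $(0,1)$ are nonnegative and have
sum $\psi_t$, so Green's formula gives $|\gamma_2R_D(-t)f|\le\|\psi_t\|\|f\|$.
Thus $\|R(-t)\|=O(1/t)$, and $A+t_0$ is of positive-type for large $t_0$.

If $\Delta_{1/2}$ existed, then \eqref{3.2} with $u=1$ and $z=-t_0$ would give
$\psi_{t_0}\in\cX_{1/2}$. However, $(A+t_0)R(-t)\psi_{t_0}$ solves $\tau v=-tv$ and
has the same image under $\gamma'$ as $\psi_{t_0}$. It therefore equals
$(\gamma_2\psi_{t_0}/\gamma_2\psi_t)\psi_t$. By \eqref{5.11} its norm is not
$o(t^{-1/2})$, contrary to (II).
\end{example}

\end{document}
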